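\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Spc}{\mathrm{Spin}^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tM}{\widetilde{M}}


\begin{document}

\title{Toeplitz operators, enlargeability, and essentialness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanke, Kotschick, Roe and Schick proved that the Dirac operator of a $K$-theory enlargeable manifold has non-zero index in the $K$-theory of the reduced $C^*$-algebra of the fundamental group. We give a short proof of their theorem, with no restriction on the coverings. It rests on the fact that a Toeplitz operator formed from a true projection and a slowly varying unitary is invertible. The proof uses a single covering, and it needs no case of the coarse Baum--Connes conjecture.
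\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

In this paper we use Toeplitz operators to show that the reduced higher index of an enlargeable manifold does not vanish. This is the main theorem of Hanke, Kotschick, Roe and Schick~\cite{HKRS}. Enlargeability provides slowly varying unitary matrix functions on covering spaces whose Toeplitz operators have non-zero index. These operators are formed from an approximate projection, and the higher index is the obstruction to replacing it by true projections. For a true projection, however, the Toeplitz operator is invertible by a Neumann series.

We first fix the terminology and state the results. The relation to earlier work is discussed at the end of this introduction.

\subsection*{Enlargeability}

Let $M$ be a closed connected Riemannian manifold of dimension $m$, with fundamental group $\pi$ and universal covering $\tM$. Coverings carry the lifted metric and, if $M$ has one, the lifted $\Spc$-structure. The Dirac operator of a covering $Y$ then defines the fundamental class $[Y]\in K_m^{lf}(Y)$ in locally finite complex $K$-homology. We fix a base point $s$ in the unit sphere $S^n$.

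\begin{defn}[{\cite[Definition~1.6]{HKRS}}]\label{d:enl}
The $\Spc$-manifold $M$ is {\it $K$-theory enlargeable} if the following holds for some $n\geq 0$. Given $\epsilon>0$, one can find a covering $Y\to M$ and an $\epsilon$-Lipschitz map $f\colon Y\to S^n$, equal to $s$ off a compact set, with
\[
 f_*[Y]\neq 0\in K_m(S^n,s)\, .
\]
\end{defn}

The coverings may be infinite and irregular, and they may vary with $\epsilon$. We take them to be connected, which is harmless because $f_*[Y]$ is a finite sum of contributions from the components of $Y$. For $n=m$ the displayed condition says that $f$ has non-zero degree, and one recovers the {\it enlargeability} of Gromov and Lawson~\cite{GL,GL2}. For spin manifolds the definition includes their $\hat A$-enlargeability.

\subsection*{Essentialness and the Baum--Connes map}

Let $c\colon M\to B\pi$ be the classifying map, and let $\mu\colon K_*(B\pi)\to K_*(C^*_{red}\pi)$ be the assembly map. As in~\cite{HKRS}, the manifold $M$ is called {\it Baum--Connes essential} if
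\[
 \alpha(M)=\mu(c_*[M])\in K_m(C^*_{red}\pi)
\]
is non-zero. Our purpose is to give a simple proof of the following:

\begin{thm}[{\cite[Theorem~1.7]{HKRS}}]\label{t:main}
If a closed $\Spc$-manifold $M$ is $K$-theory enlargeable, then $\alpha(M)$ has infinite order. In particular, $M$ is Baum--Connes essential.
\end{thm}

Only non-vanishing is asserted in~\cite{HKRS}, but infinite order can be read off from that proof as well. The theorem contains \cite[Theorem~1.5]{HKRS}, which is the case where $n=m$ and $Y=\tM$ for all $\epsilon$. Not every enlargeable manifold is of this kind, as Brunnbauer and Hanke~\cite{BH} have shown.

Multiplying by a circle reduces Theorem~\ref{t:main} to odd dimensions, where maps to spheres can be replaced by maps to unitary groups. By a {\it compactly supported unitary} on $Y$ we mean a continuous map $u\colon Y\to U(k)$, for some $k$, which equals $1$ off a compact set. It defines a class $[u]$ in $K$-theory with compact supports, and hence an integer $\langle [u],[Y]\rangle$. Distances in $U(k)$ are measured in the operator norm. The core of the paper is this vanishing theorem:

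\begin{thm}\label{t:van}
Let $M$ be a closed $\Spc$-manifold of odd dimension for which $\alpha(M)$ has finite order. Then there is an $\epsilon>0$ such that $\langle [u],[Y]\rangle=0$ for every covering $Y\to M$ and every $\epsilon$-Lipschitz compactly supported unitary $u$ on $Y$.
\end{thm}

The paper~\cite{HKRS} also contains a homological companion to Theorem~\ref{t:main}. An oriented $M$ is {\it universally enlargeable} if for all $\epsilon>0$ there is an $\epsilon$-Lipschitz map $\tM\to S^m$ of non-zero degree that is constant off a compact set. It is {\it macroscopically large}~\cite{GongYu} if the fundamental class of $\tM$ survives in rational coarse homology.

\begin{thm}[{\cite[Theorem~1.2]{HKRS}}]\label{t:hom}
Let $M$ be closed and oriented.

{\rm (1)} If $M$ is universally enlargeable, then it is macroscopically large.

{\rm (2)} If $M$ is macroscopically large, then $c_*[M]\neq 0\in H_m(B\pi;\Q)$.
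\end{thm}

For completeness we prove this directly in Section~\ref{s:hom}, which is independent of the other sections. No novelty is claimed there. Part~(1) also follows from results on the filling radius in~\cite{Large,BH}, and our proof of~(2) is a variant of the one in~\cite{HKRS}.

\subsection*{Comparison with earlier work}

The only previous proof of the full Theorem~\ref{t:main} known to us is the original one. It assembles infinitely many coverings $Y_i$ into one coarse space, and maps this to a union of growing spheres with rays attached. It then works in Roe algebras with coefficients in $C^*_{red}(\bigoplus_i\pi_1(Y_i))$, proves the coarse Baum--Connes conjecture with coefficients for the target by a Mayer--Vietoris induction, and finishes with Atiyah's $L^2$-index theorem~\cite{A}. We keep two of its ingredients: the description of $\mu$ as a boundary map, and the $L^2$-index theorem, of which we prove the case we need. Everything in between is replaced by the identity~\eqref{eq:key} and two elementary lemmas.

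For the maximal group $C^*$-algebra there are non-vanishing theorems of Hanke and Schick~\cite{HS,HS2} and of Kubota~\cite{Ku}. Their proofs use the universal property of that algebra, and do not give the statement for $C^*_{red}\pi$. On the other hand, \cite{HS,HS2} allow maps that contract only areas, whereas we need to contract lengths, as does~\cite{HKRS}.

The ideas that we combine have the following sources. The overall plan is that of Gromov and Lawson, with the vanishing of $\alpha(M)$ in the role of positive scalar curvature. Slowly varying unitaries were used in odd dimensions by Vafa and Witten~\cite{VW}; see~\cite{LSW,Shi} for recent uses in scalar curvature geometry. That a vanishing odd index yields a true projection is the principle behind the spectral sections of Melrose and Piazza~\cite{MP}. Lipschitz control was used to detect higher indices by Connes, Gromov and Moscovici~\cite{CGM} and by Roe~\cite{Rmem}. Traces are used to handle infinite coverings in~\cite{HS2,HKRS}, and an $L^2$-index theorem for Toeplitz operators of another kind is due to Bunke~\cite{Bu}. The closest construction to ours is the pairing of Guo and Yu~\cite{GuoYu} between Lipschitz projections and the quantitative $K$-theory of the non-equivariant Roe algebra. We avoid quantitative $K$-theory by pairing with the domain of the boundary map instead of its target.

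\section{Coarse $C^*$-algebras and the $L^2$-index}\label{s:prelim}

In this section we collect the standard facts that we use. None of them involves enlargeability. Here and in Section~\ref{s:van}, $M$ is a $\Spc$-manifold of odd dimension $m$. Operators on a covering $Y$ act on the space $L^2(Y)$ of square integrable spinors. Universal signs depending on conventions play no role, and are suppressed.

\subsection{The Dirac operator and the assembly map}\label{ss:dirac}

A bounded operator $T$ on $L^2(Y)$ has {\it propagation} at most $R$ if $\phi T\psi=0$ for all $\phi,\psi\in C_c(Y)$ whose supports are more than $R$ apart. It is {\it pseudolocal} if all $[T,\phi]$ are compact, and {\it locally compact} if all $T\phi$ and $\phi T$ are compact. Let $D^*_\pi$ be the norm closure of the $\pi$-invariant pseudolocal operators of finite propagation on $L^2(\tM)$. It is a unital $C^*$-algebra. The closure of the locally compact ones among these operators is an ideal $C^*_\pi\subset D^*_\pi$, and so there is an exact sequence
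\begin{equation}\label{eq:exact}
 K_0(D^*_\pi)\longrightarrow K_0(D^*_\pi/C^*_\pi)\stackrel{\partial}{\longrightarrow}K_1(C^*_\pi)\, .
\end{equation}

Let $\rho$ be the injectivity radius of $M$. An operator of propagation less than $\rho$ on $Y$ has a {\it lift} to each covering of $Y$. The Schwartz kernel of the lift is the pullback of the given kernel where $d(x,y)<\rho$, and is zero elsewhere. Lifting respects products as long as the propagations add up to less than $\rho$.

Put $\delta=\rho/(8m+8)$. Choose an odd function $\chi\colon\R\to\R$, tending to $1$ at $+\infty$, whose derivative has a smooth Fourier transform supported in $[-\delta,\delta]$. With $D_Y$ the Dirac operator of $Y$, set
\[
 P^Y=\tfrac12\bigl(1+\chi(D_Y)\bigr)\, ,\qquad P=P^{\tM}\, .
\]
These operators have the following properties.
\begin{enumerate}
\item[(a)] By finite propagation speed \cite[Section~10.3]{HR}, $P^Y$ has propagation at most $\delta$ and is the lift of $P^M$. The latter differs from the positive spectral projection of $D_M$ by a smoothing operator. Hence $P^Y$ is pseudodifferential of order $0$, and $(P^Y)^2-P^Y$ is smoothing.
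\item[(b)] For a compactly supported unitary $u$ on $Y$, the integer $\langle[u],[Y]\rangle$ is the Fredholm index of $1+P^Y(u-1)$ on $L^2(Y)\otimes\C^k$. This is the odd index pairing; see \cite[Sections~7.2 and~8.7]{HR}.
\item[(c)] The operator $P$ lies in $D^*_\pi$ and is a projection modulo $C^*_\pi$. There is an isomorphism $K_1(C^*_\pi)\cong K_1(C^*_{red}\pi)$ which takes $\partial[P]$ to $\alpha(M)$; see \cite[Chapter~5]{R} and~\cite{Roean}.
\end{enumerate}

\subsection{The $L^2$-index}\label{ss:L2}

Write $Y=\tM/H$ with $H\subset\pi$, and let $\cN$ be the von Neumann algebra of all $H$-invariant bounded operators on $L^2(\tM)$. It carries Atiyah's trace~\cite{A}, given on positive operators by $\tau(A)=\Tr(1_EA1_E)$, where $E$ is any Borel fundamental domain for $H$. Let $\cJ\subset\cN$ be the ideal of operators of trace class for $\tau$, and let $\cK$ be its norm closure. We use the same letters for matrices over these algebras. Note that $D^*_\pi\subset\cN$ for every $H$.

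An operator $A\in\cN$ is {\it $\tau$-Fredholm} if it is invertible modulo $\cK$. The next lemma is classical~\cite{A,Br}; we recall its proof.

\begin{lem}\label{l:index}
A $\tau$-Fredholm operator $A$ has an index $\ind_\tau A\in\C$, which vanishes if $A$ is invertible, is additive under direct sums, and is a locally constant function of the image of $A$ in $\cN/\cK$. If $B\in\cN$ and $j\geq1$ are such that $(1-BA)^j$ and $(1-AB)^j$ lie in $\cJ$, then
\begin{equation}\label{eq:cald}
 \ind_\tau A=\tau\bigl((1-BA)^j\bigr)-\tau\bigl((1-AB)^j\bigr)\, .
\end{equation}
\end{lem}

\begin{proof}
As $\cJ$ is dense in $\cK$, an operator congruent to an invertible one modulo $\cK$ is also congruent to an invertible one modulo $\cJ$. Hence $A$ has an inverse $B$ modulo $\cJ$, and we set $\ind_\tau A=\tau([A,B])$. Since $\tau$ vanishes on $[\cN,\cJ]$, this depends only on $A$ modulo $\cJ$. It is therefore zero for all $\cK$-perturbations of invertible operators, and it is clearly additive under direct sums.

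It is additive under products too: with $R=1-B_1A_1$ and $R'=1-A_2B_2$, the operator
\[
 [A_1A_2,B_2B_1]-[A_1,B_1]-[A_2,B_2]=(R'-A_1R'B_1)-(R-B_2RA_2)
\]
has trace $\tau(R'R)-\tau(RR')=0$. If $A'$ is close to $A$ modulo $\cK$, then $BA'$ is a $\cK$-perturbation of an invertible operator, so $\ind_\tau A'=-\ind_\tau B=\ind_\tau A$. For~\eqref{eq:cald}, use $\sum_{i=0}^{j-1}(1-BA)^iB$ as the inverse modulo $\cJ$.
\end{proof}

With $\Tr$ in place of $\tau$, equation~\eqref{eq:cald} is the usual trace formula for the Fredholm index.

\section{Proof of Theorem~\ref{t:van}}\label{s:van}

Let $u\colon Y\to U(k)$ be a compactly supported unitary on $Y=\tM/H$. We regard functions on $Y$ as $H$-invariant functions on $\tM$; this does not increase Lipschitz constants. A matrix $T\in M_r(D^*_\pi)$ and the unitary $u$ both act on $L^2(\tM)\otimes\C^r\otimes\C^k$, the former trivially on $\C^k$ and the latter trivially on $\C^r$. We define the {\it Toeplitz operator}
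\[
 T_u=1+T(u-1)\in\cN\, .
\]
From $(u-1)+(u^*-1)=-(u-1)(u^*-1)$ we obtain
\begin{equation}\label{eq:key}
 T_uT_{u^*}-1=\bigl((T^2-T)(u-1)+T[u,T]\bigr)(u^*-1)\, ,
\end{equation}
and the same holds with $u$ and $u^*$ exchanged. We use this identity three times. Its right-hand side lies in $\cK$ if $T$ is a projection modulo $C^*_\pi$. It has order $-1$ if $T=P$ and $u$ is smooth. It has small norm if $T$ is a true projection and $u$ varies slowly.

\begin{lem}\label{l:compact}
Let $a\in C_c(Y)$. Then $Ta\in\cK$ for all $T\in C^*_\pi$, and $[T,a]\in\cK$ for all $T\in D^*_\pi$.
\end{lem}

\begin{proof}
We may assume that $T$ has finite propagation. Let $A$ be $Ta$ in the first case and $[T,a]$ in the second. Then $A\phi$ is compact for all $\phi\in C_c(\tM)$, in the second case because $[T,a]\phi=[T,a\phi]-a[T,\phi]$. Moreover, $A$ is $H$-invariant, has finite propagation, and satisfies $A=1_ZA1_Z$, where $Z\subset\tM$ is the preimage of some compact subset of $Y$.

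Write $Z$ as the disjoint union of the $H$-translates of a bounded Borel set $E$. On $L^2(Z)=\ell^2(H)\otimes L^2(E)$, the operator $A$ is then a finite sum $\sum_h r_h\otimes A_h$, with $r_h$ right translation by $h\in H$ and $A_h$ compact. Approximating the $A_h$ by operators of finite rank shows that $A\in\cK$.
\end{proof}

\begin{prop}\label{p:index}
The formula $I_u[T]=\ind_\tau T_u$, where $T\in M_r(D^*_\pi)$ is a projection modulo $M_r(C^*_\pi)$, defines a homomorphism
\[
 I_u\colon K_0(D^*_\pi/C^*_\pi)\longrightarrow\C\, .
\]
It satisfies $I_u[P]=\langle[u],[Y]\rangle$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:compact} to the entries of $u-1$ and $u^*-1$. Together with~\eqref{eq:key}, it shows that $T_{u^*}$ is inverse to $T_u$ modulo $\cK$. It also shows that the image of $T_u$ in $\cN/\cK$ depends only on the image of $T$ in $M_r(D^*_\pi/C^*_\pi)$, and does so continuously. By Lemma~\ref{l:index}, $\ind_\tau T_u$ is therefore a homotopy invariant of this projection. It is additive under direct sums and zero for $T=0$, so $I_u$ is a well-defined homomorphism.

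To compute $I_u[P]$ we follow Atiyah~\cite{A}. By~(b), we have to compare $\ind_\tau P_u$ with the Fredholm index of $P^Y_u=1+P^Y(u-1)$. Neither changes under uniformly small perturbations of $u$, so we may assume that $u$ is smooth. The identity~\eqref{eq:key} also holds for $P^Y$. Hence, by~(a), the operators
\[
 Q_0=(1-P^Y_{u^*}P^Y_u)^{m+1}\, ,\qquad Q_1=(1-P^Y_uP^Y_{u^*})^{m+1}
\]
are pseudodifferential of order $-m-1$. Their kernels have compact support, so they are of trace class. Their propagation is at most $(2m+2)\delta=\rho/4$, and their lifts $\widetilde Q_i$ to $\tM$ are given by the same formulas with $P$ in place of $P^Y$. By~\eqref{eq:cald}, it suffices to show that $\widetilde Q_i\in\cJ$ and $\tau(\widetilde Q_i)=\Tr(Q_i)$.

Using a partition of unity, write $Q_i$ as a finite sum of operators $Q_i\phi$, with $\phi$ smooth and supported in an open ball of radius $\rho/4$. The kernel of $Q_i\phi$ is supported in $V\times V$, where $V$ is the concentric ball of radius $\rho/2$. The preimage of $V$ in $\tM$ is $H\times V$, and the lift of $Q_i\phi$ is the operator $1\otimes Q_i\phi$ on $\ell^2(H)\otimes L^2(V)\otimes\C^k$. This lies in $\cJ$ and has trace $\Tr(Q_i\phi)$, as required.
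\end{proof}

The next lemma is a version of a well-known estimate; compare \cite[Lemma~6.1.2]{WY} and \cite[Section~4]{GuoYu}. What matters is that it makes no reference to $H$.

\begin{lem}\label{l:comm}
For every $T\in M_r(D^*_\pi)$ and $\eta>0$ there is an $\epsilon>0$ such that $\|[u,T]\|<\eta$ for all $k$ and all $\epsilon$-Lipschitz maps $u\colon\tM\to U(k)$.
\end{lem}

\begin{proof}
Since $\|[u,T]-[u,T']\|\leq2\|T-T'\|$, we may assume that $T$ has finite propagation. Choose a bounded Borel fundamental domain $F$ for $\pi$, and a point $x_0\in F$. There is a finite set $G\subset\pi$ such that
\[
 T=\sum_{g\in G}T^{(g)}\, ,\qquad T^{(g)}=\sum_{\gamma\in\pi}1_{\gamma gF}\,T\,1_{\gamma F}\, .
\]
Let $v$ be the step function equal to $u(\gamma x_0)$ on $\gamma F$, so that $\|u-v\|\leq\epsilon\diam F$. The commutator $[v,T^{(g)}]$ is the sum over $\gamma$ of the operators
\[
 1_{\gamma gF}\,T\,1_{\gamma F}\otimes\bigl(u(\gamma gx_0)-u(\gamma x_0)\bigr)\, .
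\]
These have mutually orthogonal initial spaces and mutually orthogonal ranges, and each has norm at most $\epsilon\,\|T\|\,d(x_0,gx_0)$. Thus
\[
 \|[u,T]\|\leq\epsilon\,\|T\|\Bigl(2\diam F+\sum_{g\in G}d(x_0,gx_0)\Bigr)\, .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:van}]
Suppose that $j\,\alpha(M)=0$ with $j\geq1$. By~(c) and the exactness of~\eqref{eq:exact}, there are true projections $e,e'\in M_r(D^*_\pi)$, for some $r$, such that
\[
 j\,[P]=[e]-[e']\in K_0(D^*_\pi/C^*_\pi)\, .
\]
Choose $\epsilon$ so that Lemma~\ref{l:comm} holds for both $e$ and $e'$ with $\eta=1/2$. Now let $u$ be an $\epsilon$-Lipschitz compactly supported unitary on any covering $Y$. As $e^2=e$, the identity~\eqref{eq:key} gives
\[
 \|e_ue_{u^*}-1\|\leq2\,\|[u,e]\|<1\, ,
\]
and likewise $\|e_{u^*}e_u-1\|<1$. So $e_u$ is invertible, and the same is true of $e'_u$. By Proposition~\ref{p:index},
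\[
 j\,\langle[u],[Y]\rangle=j\,I_u[P]=\ind_\tau e_u-\ind_\tau e'_u=0\, .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $M$ be $K$-theory enlargeable, and let $f\colon Y\to S^n$ be as in Definition~\ref{d:enl}. Since $K_m(S^n,s)\neq0$, the numbers $m$ and $n$ have the same parity.

Suppose first that they are odd. Fix a smooth map $b\colon S^n\to U(k)$ with $b(s)=1$ that represents a generator of $K^1(S^n,s)$. By Bott periodicity, pairing with $[b]$ is an isomorphism $K_1(S^n,s)\to\Z$. The compactly supported unitary $u=b\circ f$ therefore satisfies
\[
 \langle[u],[Y]\rangle=\langle[b],f_*[Y]\rangle\neq0\, .
\]
Its Lipschitz constant is at most $\epsilon$ times that of $b$, and $\epsilon$ is arbitrary. By Theorem~\ref{t:van}, $\alpha(M)$ has infinite order.

If $m$ and $n$ are even, we pass to $M\times S^1$. Fix a Lipschitz map $q\colon S^n\times S^1\to S^{n+1}$ that sends $S^n\vee S^1$ to the base point and induces a map of degree one on $S^n\wedge S^1$. Let $w\colon\R\to S^1$ be an $\epsilon$-Lipschitz map of degree one, equal to the base point off a compact interval. Then
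\[
 q\circ(f\times w)\colon Y\times\R\longrightarrow S^{n+1}
\]
equals the base point off a compact set, and its Lipschitz constant is at most $\epsilon$ times that of $q$. It sends $[Y\times\R]=[Y]\times[\R]$ to the suspension of $f_*[Y]$, which is non-zero. Thus $M\times S^1$ is $K$-theory enlargeable, and $\alpha(M\times S^1)$ has infinite order by the odd case.

Finally, we have the standard product formula
\[
 \alpha(M\times S^1)=\alpha(M)\times\alpha(S^1)\in K_{m+1}(C^*_{red}\pi\otimes C^*_{red}\Z)\, ;
\]
compare \cite[Section~4]{HPS}. It holds because $\alpha$ is the Kasparov product of the Mishchenko bundle with the fundamental class, and for a product of manifolds both of these are exterior products. Hence $\alpha(M)$ has infinite order too. \qed

\section{Proof of Theorem~\ref{t:hom}}\label{s:hom}

Now $M$ is closed and oriented, and all coefficients are rational. Fix $x_0\in\tM$ and $R_0>\diam M$. For $R\geq R_0$, let $N_R$ be the nerve of the cover of $\tM$ by the open balls $B(\gamma x_0,R)$, $\gamma\in\pi$. It is a locally finite complex with vertex set $\pi$, on which $\pi$ acts properly. An equivariant partition of unity gives a proper equivariant map $\kappa\colon\tM\to N_{R_0}\subset N_R$. The coarse homology of $\tM$ is the direct limit of the groups $H^{lf}_*(N_R)$; see \cite[Chapter~2]{R}. So $M$ is macroscopically large exactly when $\kappa_*[\tM]\neq0\in H^{lf}_m(N_R)$ for all $R$.

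To prove~(1), fix $R$. Choose an $\epsilon$-Lipschitz map $f\colon\tM\to S^m\subset\R^{m+1}$ of non-zero degree, equal to $s$ off a compact set, with $\epsilon R<1$. Extend $\gamma\mapsto f(\gamma x_0)$ affinely over the simplices to a map $\Phi\colon N_R\to\R^{m+1}$. If $x$ lies in all the balls that span a simplex, then $\Phi$ maps this simplex into the open unit ball about $f(x)$. Hence $\Phi$ avoids the origin, and so does the linear homotopy from $f$ to $\Phi\circ\kappa$. Both are equal to $s$ off a compact set. With $\Psi=\Phi/|\Phi|$ we obtain
\[
 \Psi_*\kappa_*[\tM]=f_*[\tM]\neq0\in H_m(S^m,s)\, ,
\]
and so $\kappa_*[\tM]\neq0$.

To prove~(2), observe that the union $N$ of the $N_R$ is the full simplicial complex on $\pi$. It is contractible and its stabilizers are finite, so its rational singular chain complex is a projective resolution of $\Q$ over $\Q\pi$. The map of coinvariants
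\[
 \kappa_*\colon C_*(M)=C_*(\tM)_\pi\longrightarrow C_*(N)_\pi
\]
therefore induces $c_*$ in homology. If $c_*[M]=0$, then the image of a fundamental cycle of $M$ bounds in $C_*(N_R)_\pi$ for some $R$. Summation over all $\pi$-translates is a chain map from coinvariant chains to locally finite chains. It commutes with $\kappa_*$, and takes a fundamental cycle of $M$ to one of $\tM$. Thus $\kappa_*[\tM]=0\in H^{lf}_m(N_R)$, and $M$ is not macroscopically large. \qed

\end{document}
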